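\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Lattice tilings by Lee spheres of radius 2]{A counting proof that Lee spheres of radius 2 give no lattice tiling of $\Z^n$ for $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Leung and Zhou that $\Z^n$ has no lattice tiling by Lee spheres of radius $2$ when $n\geq 3$. It consists of counting, and then adding up, the entries of all triples with a given sum in the quotient group. The proof uses no group rings, characters or second moments, and no small dimension has to be treated separately.
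\end{abstract}
\keywords{Golomb--Welch conjecture; Lattice tiling; Perfect Lee code; Abelian Cayley graph.}
\subjclass[2020]{52C22, 11H31, 05C25, 11H71}
\maketitle

\section{Introduction}
For positive integers $n$ and $r$, the \emph{Lee sphere} of radius $r$ in $\Z^n$ is the set
\[ S(n,r)=\{(x_1,\dots,x_n)\in\Z^n : |x_1|+\dots+|x_n|\leq r\}. \]
A set $C\subseteq\Z^n$ defines a \emph{tiling} by $S(n,r)$ if each point of $\Z^n$ lies in exactly one of the translates $S(n,r)+z$ with $z\in C$. We speak of a \emph{lattice tiling} when $C$ is a subgroup of $\Z^n$. Golomb and Welch \cite{GW} constructed lattice tilings for $n\leq 2$ and for $r=1$, and conjectured that no tiling exists for any other pair $(n,r)$. The survey \cite{HK} covers the first fifty years of the problem.

For $r=2$, Horak and Gro\v{s}ek \cite{HG} ruled out lattice tilings in dimensions $3\leq n\leq 12$. Kim \cite{Kim} used symmetric polynomials to exclude certain dimensions in which $|S(n,2)|$ is prime, and Zhang and Zhou \cite{ZZ} excluded infinitely many dimensions by means of characters and algebraic number theory. Leung and Zhou \cite{LZ} then settled all dimensions.

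\begin{theorem}[Leung and Zhou]\label{th:main}
If $n\geq 3$, then $\Z^n$ admits no lattice tiling by $S(n,2)$.
\end{theorem}

As explained in \cite{LZ}, an equivalent statement is that no abelian Cayley graph of diameter $2$ and degree $2n\geq 6$ attains the abelian Cayley Moore bound $2n^2+2n+1$ of \cite{DF}.

The proof in \cite{LZ} studies two products in a group ring, one modulo $3$ and the other modulo $5$. It combines them with inclusion--exclusion identities, runs through the residues of $n$ modulo $15$, and relies on \cite{ZZ} for small dimensions. Recently Chen, Huang and Luo announced proofs of the Golomb--Welch conjecture for lattice tilings \cite{CHL1} and for arbitrary tilings \cite{CHL2}. The first of these papers quotes Theorem \ref{th:main} for the case $r=2$. The second includes that case, within an argument built on invariant means, contact identities, moment inequalities and a dilation theorem.

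In this paper we prove Theorem \ref{th:main} by one elementary count. The closest earlier work is \cite[Section 3.2]{CHL1}, and our main tool is taken from there. Working with $r\geq 3$, Chen, Huang and Luo show that the short vectors in a coset of the lattice partition the signed coordinate directions. They add these vectors up, and use the resulting identity to bound the number of cosets that contain as few short vectors as possible. Our Lemmas \ref{lm:identities} and \ref{lm:many} are versions of their lemmas for $r=2$, and Propositions \ref{prop:1} and \ref{prop:2} apply their bound. We add two observations. First, for $r=2$ and $3\nmid n$, the multiplier in their identity is always prime to the order of the quotient group, so the bound gives a contradiction at once. Second, when $3\mid n$, where that bound is in general too weak, it is enough to apply the identity to the cosets of three times a unit vector (Proposition \ref{prop:0}).

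Section \ref{sec:pre} passes from a tiling to a finite abelian group, and Section \ref{sec:main} contains the proof of Theorem \ref{th:main}. Neither section depends on any result from the literature.

\section{Preliminaries}\label{sec:pre}
We write groups additively. By a \emph{pair} or a \emph{triple} from a set we mean a multiset of two or three of its elements, so order is ignored and repetition is allowed. The following reduction is standard; compare \cite{HG,ZZ}.

\begin{lemma}\label{lm:group}
Suppose that $\Z^n$ has a lattice tiling by $S(n,2)$. Then there are an abelian group $G$ of order $2n^2+2n+1$ and a subset $T\subseteq G$ of size $2n+1$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{c:sym} $0\in T$ and $T=-T$;
\item\label{c:pair} every nonzero element of $G$ is the sum of exactly one pair from $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the lattice and let $G=\Z^n/C$. The tiling property says that the quotient map restricts to a bijection $S(n,2)\to G$. Let $T$ be the image of $S(n,1)=\{0,\pm e_1,\dots,\pm e_n\}$. Then $|T|=2n+1$ and \ref{c:sym} holds.

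The nonzero vectors of $S(n,2)$ are $\pm e_i$, $\pm 2e_i$ and $\pm e_i\pm e_j$ with $i<j$. There are $2n^2+2n$ of them, and each is the sum of exactly one pair from $S(n,1)$. Since the sum of any pair from $S(n,1)$ lies in $S(n,2)$, the bijection gives the order of $G$ and \ref{c:pair}.
\end{proof}

Multiplication by an integer prime to $|G|$ is a bijection of $G$. From $2|G|=(2n+1)^2+1$ and $|G|=n(2n+2)+1$ we see that
\begin{equation}\label{eq:coprime}
\gcd(2n+1,|G|)=\gcd(2n+2,|G|)=1.
\end{equation}
In particular $|G|$ is odd. Hence $t\neq -t$ for every nonzero $t\in T$, and by \ref{c:sym} the elements of $T$ add up to $0$.

\section{Proof of the main result}\label{sec:main}
Throughout this section, $G$ and $T$ are as in Lemma \ref{lm:group}, and all triples are taken from $T$. We shall single out a set $X$ of elements of $G$ that are sums of as few triples as possible. Counting shows that $X$ is large. Adding up the entries of the triples shows that it is small.

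If we delete from a triple one copy of each element occurring in it, we call what remains its \emph{repeats}. Thus a triple of distinct elements has no repeats, $\{a,a,b\}$ with $b\neq a$ has the single repeat $a$, and $\{a,a,a\}$ has the two repeats $a,a$. For $g\in G\setminus T$, let $f(g)$ be the number of triples with sum $g$, and let $R(g)$ be the multiset of all repeats of these triples. Its size $|R(g)|$ is counted with multiplicity.

\begin{lemma}\label{lm:identities}
For every $g\in G\setminus T$,
\begin{equation}\label{eq:key}
3f(g)=2n+1+|R(g)| \qquad\text{and}\qquad f(g)\,g=\sum_{a\in R(g)}a.
\end{equation}
\end{lemma}
\begin{proof}
Let $t\in T$. As $g-t\neq 0$, Condition \ref{c:pair} shows that exactly one triple with sum $g$ contains $t$. So the entries of the $f(g)$ triples with sum $g$ consist of one copy of $T$ together with $R(g)$. Counting these entries gives the first identity. Adding them gives the second, because the elements of $T$ add up to $0$.
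\end{proof}

Let $c\in\{0,1,2\}$ and the integer $q$ be determined by
\[ 3q=2n+1+c. \]
By \eqref{eq:key}, $|R(g)|\equiv c\pmod 3$ for all $g\in G\setminus T$. Put
\[ X=\{g\in G\setminus T : |R(g)|=c\}, \]
and note that $f(g)=q$ for $g\in X$.

\begin{lemma}\label{lm:many}
We have $3|X|\geq 2(c+1)n^2-2n$.
\end{lemma}
\begin{proof}
A triple with a repeat has the form $\{a,a,b\}$. If its sum lies outside $T$, then $a\neq 0$ and $b\neq -a$. For each of the $2n$ nonzero $a\in T$, the choice $b=a$ yields two repeats, and the other $2n-1$ choices of $b$ yield one each. Therefore
\[ \sum_{g\in G\setminus T}|R(g)|\leq 2n(2n+1). \]
This sum has $2n^2$ terms. Those with $g\in X$ equal $c$, and the others are at least $c+3$. Hence $2n^2(c+3)-3|X|\leq 4n^2+2n$.
\end{proof}

We now bound $|X|$ from above, using the second identity in \eqref{eq:key}.

\begin{proposition}\label{prop:1}
If $n\equiv 1\pmod 3$, then $n=1$.
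\end{proposition}
\begin{proof}
Here $c=0$ and $3q=2n+1$. Any $g\in X$ satisfies $qg=0$, so $g=0$ by \eqref{eq:coprime}. As $0\in T$, the set $X$ is empty. Lemma \ref{lm:many} gives $0\geq 2n^2-2n$, so $n=1$.
\end{proof}

\begin{proposition}\label{prop:2}
If $n\equiv 2\pmod 3$, then $n=2$.
\end{proposition}
\begin{proof}
Here $c=1$ and $3q=2n+2$. For $g\in X$, the element $qg$ is the only member of $R(g)$, so it lies in $T$. By \eqref{eq:coprime}, multiplication by $q$ therefore maps $X$ injectively into $T\setminus\{0\}$, and $|X|\leq 2n$. Lemma \ref{lm:many} gives $6n\geq 4n^2-2n$, so $n=2$.
\end{proof}

\begin{proposition}\label{prop:0}
The case $n\equiv 0\pmod 3$ does not occur.
\end{proposition}
\begin{proof}
Here $c=2$ and $3q=2n+3$. Let $a\in T\setminus\{0\}$. We claim that $3a$ lies neither in $T$ nor in $X$.

If $3a\in T$, then the pairs $\{a,a\}$ and $\{3a,-a\}$ from $T$ have the same nonzero sum. Condition \ref{c:pair} forces $a=-a$, which is impossible. If $3a\in X$, then the triple $\{a,a,a\}$ supplies both members of $R(3a)$, and \eqref{eq:key} gives
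\[ 2a=q\cdot 3a=(2n+3)a. \]
Thus $(2n+1)a=0$, contrary to \eqref{eq:coprime}. This proves the claim.

Since $|G|\equiv 1\pmod 3$, the $2n$ elements $3a$ are distinct. Hence $|X|\leq 2n^2-2n$. Lemma \ref{lm:many} now gives $6n^2-6n\geq 6n^2-2n$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A lattice tiling of $\Z^n$ by $S(n,2)$ yields $G$ and $T$ as in Lemma \ref{lm:group}. By Propositions \ref{prop:1}, \ref{prop:2} and \ref{prop:0}, we must have $n\leq 2$.
\end{proof}

\begin{remark}
The estimates are attained in the two dimensions where tilings exist. For $n=1$, take $G=\Z/5\Z$ and $T=\{0,\pm1\}$; then $X$ is empty. For $n=2$, take $G=\Z/13\Z$ and $T=\{0,\pm1,\pm5\}$; then $X=\{\pm4,\pm6\}$, and multiplication by $q=2$ maps $X$ onto $T\setminus\{0\}$. In both cases Lemma \ref{lm:many} holds with equality.
\end{remark}

\begin{remark}
In the group ring notation of \cite{LZ}, the number $|R(g)|$ is the coefficient of $g$ in $T^{(2)}T+T^{(3)}$. So the first identity in \eqref{eq:key} amounts to the congruence modulo $3$ with which Leung and Zhou begin. The second identity replaces their inclusion--exclusion counts, all of their work modulo $5$, and their appeal to known results in small dimensions. It depends on addition in $\Z^n/C$, and for this reason the present argument is confined to lattice tilings.
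\end{remark}

\end{document}
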